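\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\e}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
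\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erfi}{erfi}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\FP}{FP}

\begin{document}

\title[Periods of eigenfunctions on hyperbolic space]{Theta liftings and periods of arbitrary eigenfunctions on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier, Funke and Imamo\u{g}lu proved that the CM values and regularized cycle integrals of a harmonic weak Maass form on a modular curve are the coefficients of a modular form of weight $1/2$. We extend their theorem to all even lattices of signature $(n,1)$, $n\ge2$, and to all Laplace eigenvalues. The input may have poles of any order, also on the cycles, and no growth condition is imposed at the cusps. We give a necessary and sufficient condition for the generating series to converge on the upper half plane, and we show that it is modular of weight $(n-1)/2$ whenever it does. In particular, we obtain an explicit modular completion for the cycle integrals of meromorphic modular functions.
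\end{abstract}

\maketitle

\section{Introduction}

\noindent{\it Traces and periods of modular functions}.
Let $X=[a,b,c]$ be an integral binary quadratic form of discriminant $d\neq0$, and put $X(z)=az^2+bz+c$. It determines a CM point $z_X\in\h$ if $d<0$ and a geodesic $D_X$ if $d>0$. For a function $f$ invariant under $\G=\operatorname{PSL}_2(\Z)$ one sets
\begin{equation}\label{classical}
\tr_d(f)=\sum_{X}\frac{f(z_X)}{|\G_X|}\quad(d<0),\qquad
\tr_d(f)=\frac1{2\pi}\sum_X\int_{\G_X\bs D_X}f(z)\frac{dz}{X(z)}\quad(d>0).
\end{equation}
The sums are over classes of forms of discriminant $d$, positive definite if $d<0$, and $D_X$ is oriented so that $dz/X(z)>0$. For weakly holomorphic $f$, the traces of negative index are coefficients of a form of weight $3/2$, by Zagier \cite{Za} and Bruinier and Funke \cite{BF}. Duke, Imamo\u{g}lu and T\'oth \cite{DIT} found that the traces of all non-square indices occur in one form of weight $1/2$.

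For square $d$ the integral diverges. Bruinier, Funke and Imamo\u{g}lu regularized it, and they proved that the full generating series is modular for every congruence subgroup and every harmonic weak Maass form $f\in H_0^+(\G)$ \cite[Theorem 4.1]{BFI}. Their theorem has four restrictions: the dimension is $2$, the eigenvalue is $0$, there are no poles in $\h$, and the growth at the cusps is at most linear exponential. We remove all four.

\medskip
\noindent{\it Earlier work}.
For cusp forms the periods converge, and the results go back to Maass \cite{Ma}, Duke \cite{Du} and Katok and Sarnak \cite{KS}; see \cite{St} for a recent extension. On the modular curve, Andersen \cite{An} gave another approach to the square indices, and Matsusaka \cite{Mats} treated polyharmonic input. Poles have been allowed for the Shintani lift in positive weight \cite{BFIL,ABS}. They have also been allowed for the Kudla--Millson lift \cite{AS}, which sees the CM values but not the cycle integrals; see also \cite{BES}. The lift of meromorphic functions to weight $1/2$ is proposed, for simple poles, in the introduction of \cite{BFI}.

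In higher dimension the closest work is that of Matthes \cite{Matt}, who lifts Niebur-type Poincar\'e series on hyperbolic $n$-space. For such input and convergent periods our formulas overlap with his work. According to \cite{BFI}, he leaves the coefficients of square index open already for $n=2$. Traces on hyperbolic $3$-space are studied in \cite{HIPS}, and hypersurface traces of Green functions in \cite{AFHI}.

\medskip
\noindent{\it The main result}.
Let $L$ be an even lattice of signature $(n,1)$ with $n\ge2$, and let $M$ be an associated arithmetic quotient of hyperbolic $n$-space. A vector of norm $m$ in a coset $h\in L'/L$ gives a point of $M$ if $m<0$, and a totally geodesic hypersurface if $m>0$. For $n\ge5$ none of these hypersurfaces is compact, so the geometry of the square indices is present at every positive index. In Section~\ref{s:traces} we define regularized traces $\tr_{m,h}(f)$ of an eigenfunction $f$. We also define complementary traces $\tr^c_{m,h}(f)$, which are explicit sums of the coefficients of the growing terms of $f$ at the cusps. Write $\tau=u+iv$ and $q=e^{2\pi i\tau}$. The following is a special case of Theorem~\ref{main}.

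\begin{theorem}\label{intro1}
Let $f$ be any smooth function on $M$ with $\Delta f=\la f$. If $\la=n-2$, assume that its constant terms vanish. Then, with Whittaker functions $\cW,\cM$ and an explicit term $H_0(v)$, the series
\[
H_0(v)+\sum_{m\ne0,\,h}\tr_{m,h}(f)\,\cW(4\pi mv)q^m\e_h+\sum_{m>0,\,h}\tr^c_{m,h}(f)\,\cM(4\pi mv)q^m\e_h
\]
converges on $\h$ if and only if $\tr^c_{m,h}(f)=O(e^{-Cm})$ for every $C$. In that case it is modular of weight $(n-1)/2$ for the Weil representation of $L$, with Laplace eigenvalue $(\la-n+2)/4$.
\end{theorem}

The condition holds for weak Maass forms. More generally it holds if $f=O(e^{\eps y^2})$ at the cusps for every $\eps>0$, and here ``every'' cannot be replaced by ``some'' (Example~\ref{sharp}). Theorem~\ref{main} also allows arbitrary constant terms and poles of finite order. Essential singularities inside $M$, and orthogonal groups of higher rank, are not treated.

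\medskip
\noindent{\it Meromorphic modular functions}.
For $f\in\C(j)$ we read \eqref{classical} as follows. If $z_X$ is a pole, $f(z_X)$ is the constant term of $f$ in the variable $(z-z_X)/(z-\bar z_X)$. If $D_X$ meets a pole, we average the two indented paths. At the cusp we regularize as in \cite{BFI}. Put $X_z=(a|z|^2+b\Re z+c)/\Im z$, $\erfi(x)=\erf(ix)/i$ and $\sgn0=0$. For smooth $g$, the residue $\Res_w(fg)$ is computed from the Taylor expansion of $g$ in $z-w$ with $\bar z=\bar w$ held fixed.

\begin{theorem}\label{intro2}
Let $f\in\C(j)$ have the expansion $\sum_r a(r)e^{2\pi irz}$ at $\infty$, with $a(0)=0$. Then
\begin{align*}
&\sum_{d>0}\tr_d(f)q^d+\sum_{d<0}\tr_d(f)\frac{\erfc(2\sqrt{\pi|d|v})}{\sqrt{|d|}}q^d+\frac{\sqrt v}{\pi}\int^{reg}_{\G\bs\h}f\,\frac{dx\,dy}{y^2}\\
&+\sum_{r,l\ge1}a(-rl)\erfi(2r\sqrt{\pi v})\,q^{r^2}\\
&+\frac i2\sum_{w\in\G\bs\h}\frac1{|\G_w|}\sum_{X(w)\ne0}\Res_w\Big(f(z)\,\frac{\sgn X_w-\erf(2\sqrt{\pi v}\,X_z)}{X(z)}\Big)q^{b^2-4ac}
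\end{align*}
converges when ordered by powers of $q$, and it is modular of weight $1/2$ for $\G_0(4)$. The inner sum in the last line is over integral forms $X$ of all discriminants.
\end{theorem}

For $f=j-744$ the last line vanishes, and we recover the series of \cite{DIT,BFI}.

\medskip
\noindent{\it The theta lift and its Fourier expansion}.
We use the Siegel theta kernel and the truncation of \cite{BFI}, which is modelled on Borcherds \cite{Bo}. Each Fourier coefficient of the lift solves an ordinary differential equation in $v$, and so it is determined by its behavior as $v\to\infty$. For cusp forms this idea is classical \cite{Ma,Du}. To apply it here, one has to find the period underneath an exponentially larger term. This is done in Lemma~\ref{key}, uniformly in the dimension and the eigenvalue. For input of unrestricted growth the theta integral need not converge even after regularization. We then lift each growing term of $f$ separately and rearrange the result into a sum of Poincar\'e series (Section~\ref{s:growth}).

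\section{Hyperbolic space and vector valued modular forms}

\subsection{The manifold and its cusps}
Let $L$ be an even lattice of signature $(n,1)$, $n\ge2$, with dual $L'$. Put $Q(X)=\frac12(X,X)$ and $k=(n-1)/2$. Let $D$ be one sheet of $\{Z\in L\otimes\R:(Z,Z)=-1\}$, with volume element $dZ$ and non-negative Laplacian $\Delta$. Let $\G$ have finite index in the group of isometries of $L$ which preserve $D$ and act trivially on $L'/L$, and put $M=\G\bs D$. We assume that $\G$ is neat. For general $\G$, one passes to a neat subgroup and divides the generating series by the index.

The cusps are the finitely many $\G$-classes of primitive isotropic $\ell\in L$ with $(\ell,Z)<0$ on $D$; there may be none. Choose an isotropic $\ell'\in L\otimes\Q$ with $(\ell,\ell')=-1$, and let $U$ be the real orthogonal complement of $\ell,\ell'$. We write
\[
Z=\tfrac1y\big(\ell'+x+\tfrac12(|x|^2+y^2)\ell\big),\qquad X=\bar X+b_X\ell+c_X\ell'\qquad(x,\bar X\in U,\ y>0).
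\]
Then $dZ=y^{-n}dx\,dy$, we have $c_X\in\Z$ for $X\in L'$, and
\begin{equation}\label{XZ}
(X,Z)=\begin{cases}\big((\bar X,x)-b_X\big)/y,&c_X=0,\\[.5ex]
-\frac{c_X}{2y}\big(|x-\bar X/c_X|^2+y^2-2Q(X)/c_X^2\big),&c_X\ne0.\end{cases}
\end{equation}
The stabilizer of $\ell$ translates $x$ by a lattice $\Lambda_\ell\subset U$, of covolume $\alpha_\ell$ say. Put $N_\ell=(L'\cap\ell^\perp)/\Z\ell$. The translation by $a$ sends $X\in\ell^\perp$ to $X+(\bar X,a)\ell$, so $\bar X$ lies in the dual lattice $\Lambda_\ell'$ for $X\in N_\ell$. For large $T$ we obtain a compact manifold $M_T$ by removing the region $y>T$ at every cusp.

\subsection{Eigenfunctions}
Fix $s\in\C$, and put
\[
\la=s(n-1-s),\qquad\nu=s-k,\qquad 4\kappa=\la-n+2=(k-1)^2-\nu^2 .
\]

\begin{definition}
Let $\cE_\la$ be the space of distributions $f$ on $M$ for which $\sigma_f=(\Delta-\la)f$ has finite support. The points of the support are the \emph{poles} of $f$. In the larger space $\cA_\la$ we allow $\sigma_f$ to have an additional summand in $C_c^\infty(M)$ which vanishes near the poles.
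\end{definition}

An eigenfunction on the complement of a finite set extends to an element of $\cE_\la$ if it blows up at most like a power of the distance. For $f\in\cA_\la$ and large $y$, separation of variables gives
\begin{equation}\label{four}
f=a_\ell(y)+\sum_{0\ne\mu\in\Lambda'_\ell}y^k\big(a^+_\ell(\mu)I_\nu(2\pi|\mu|y)+a^-_\ell(\mu)K_\nu(2\pi|\mu|y)\big)e((\mu,x)),
\end{equation}
where $e(x)=e^{2\pi ix}$. The constant term $a_\ell(y)$ is a combination of $y^s$ and $y^{n-1-s}$, or of $y^k$ and $y^k\log y$ if $s=k$. We use this expression for all $y>0$. For each fixed large $y$, the $\mu$-th Fourier coefficient and its derivative are bounded in $\mu$. Taking the Wronskian with the $K$-Bessel function, we get
\begin{equation}\label{decay}
a_\ell^+(\mu)=O(e^{-C|\mu|})\quad\text{for every }C.
\end{equation}
Thus the $I$-terms and the $K$-terms converge separately, and the sum of the latter decays exponentially in $y$. We say that $f$ has \emph{finite principal part} if almost all $a_\ell^+(\mu)$ vanish. If $\la=n-2$, the Wronskian
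\[
\omega_\ell=y^{2-n}\big(ya_\ell'(y)-a_\ell(y)\big)
\]
is constant. For $\la\ne n-2$ we put $\omega_\ell=0$.

If $F(t)=\sum c_{a,b}\,t^a(\log t)^b+o(1)$ as $t\to\infty$, with a finite sum over $\Re a\ge0$ and $b\in\Z_{\ge0}$, then the $c_{a,b}$ are unique. We call $\FP F=c_{0,0}$ the \emph{finite part} of $F$.

\subsection{Modular forms and theta series}
Let $\rho_L$ be the Weil representation of $\operatorname{Mp}_2(\Z)$ on $\C[L'/L]=\bigoplus\C\e_h$, see \cite[\S4]{Bo}. It is unitary. We write $|\gamma$ for the slash operator of weight $k$ and type $\rho_L$, and call its invariants \emph{modular}. It commutes with $\Delta_k=-v^2(\partial_u^2+\partial_v^2)+ikv(\partial_u+i\partial_v)$. Put
\begin{gather*}
\varphi(X,v,Z)=\sqrt{2v}\,e^{-2\pi v(X,Z)^2},\\
\Theta(\tau,Z)=\sum_{X\in L'}\varphi(X,v,Z)q^{Q(X)}\e_X,\qquad\Theta_\ell(\tau)=\sum_{X\in N_\ell}q^{Q(X)}\e_X .
\end{gather*}
Let $L_{m,h}$ be the set of \emph{non-zero} $X\in L+h$ with $Q(X)=m$, and put $\theta_{m,h}(v,Z)=\sum_{X\in L_{m,h}}\varphi(X,v,Z)$.

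We have $4(\Delta_k-\kappa)(F(v)q^m)=(\cL_mF)q^m$, where
\[
\cL_m=-4\big(v^2\partial_v^2+(kv-4\pi mv^2)\partial_v+\kappa\big).
\]
For $m\ne0$ this is $\cL=-4(t^2\partial_t^2+(kt-t^2)\partial_t+\kappa)$ in the variable $t=4\pi mv$. The operator $\cL$ annihilates
\begin{align*}
\cW(t)&=|t|^{-k/2}e^{t/2}\,W_{\sgn(t)k/2,\,\nu/2}(|t|)&&(t\ne0),\\
\cM_\pm(t)&=e^{\mp\pi ik/2}\,t^{-k/2}e^{t/2}\,W_{-k/2,\,\nu/2}(e^{\mp\pi i}t)&&(t>0).
\end{align*}
We put $\cM=\frac12(\cM_++\cM_-)$. As $t\to\infty$,
\begin{equation}\label{asy}
\cW(t)\to1,\qquad\cW(-t)\sim t^{-k}e^{-t},\qquad\cM(t)\sim t^{-k}e^t.
\end{equation}
See \cite[Chapters 10 and 13]{NIST} for these and other standard facts on Bessel and Whittaker functions. If $\kappa=0$, then $\cW(t)=1$, $\cW(-t)=\G(1-k,t)$ and $\cM'(t)=t^{-k}e^t$ for $t>0$.

\section{Special cycles and their traces}\label{s:traces}

Let $f\in\cA_\la$. If $Q(X)<0$, let $Z_X$ be the point of $D$ on $\R X$ and put $D_X=\{Z_X\}$. If $Q(X)>0$, let $D_X=D\cap X^\perp$, with area element $dS$. If $Q(X)=0$, put $D_X=\emptyset$. For $m\neq0$ the set $\G\bs L_{m,h}$ is finite. We define
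\begin{align*}
\tr_{m,h}(f)&=\frac{\pi^k}{\sqrt{2|m|}}\sum_{X\in\G\bs L_{m,h}}f(Z_X)&&(m<0),\\
\tr_{m,h}(f)&=\frac1{\sqrt{2m}}\sum_{X\in\G\bs L_{m,h}}\int^{reg}_{\G_X\bs D_X}f\,dS&&(m>0),
\end{align*}
and $\int_M^{reg}f\,dZ=\FP_{T}\int_{M_T}f\,dZ$. It remains to explain the regularization of the traces at the poles and at the cusps.

\subsection{Poles on the cycles}
Let $w\in D$ lie above a pole. Let $\chi_w$ be a smooth radial function which is $1$ near $w$ and is supported in a small ball.

\begin{lemma}\label{local}
{\rm(i)} The finite part
\[
f(w):=\FP_{t}\ (t/\pi)^{n/2}\big\langle\chi_wf,\,e^{-t\sinh^2d(\cdot,w)}\big\rangle
\]
exists. If the spherical means of $f$ about $w$ have a limit at $w$, it equals this limit.

{\rm(ii)} Let $Q(X)=m>0$ and $w\in D_X$. The push-forward of $\chi_wf$ under $p=(X,Z)$ is the sum of a distribution supported at $0$ and a function $g(p)$ which is smooth up to $0$ from either side.
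\end{lemma}

\begin{proof}
(i) As a function of $r=\sinh^2d(\cdot,w)$, the spherical mean $f^\circ$ solves a differential equation with a regular singularity at $0$ and exponents $0$, $1-n/2$. Near $0$, the push-forward of $\chi_wf$ under $r$ is therefore a multiple of the integrable function $f^\circ(r)r^{n/2-1}(1+r)^{-1/2}$, plus finitely many derivatives of $\delta_0$. The latter contribute only positive powers of $t$. Watson's lemma, applied to the Frobenius series of the former, gives the claim.

(ii) For any $X$ with $Q(X)=m$ we have $|\nabla p|^2=2m+p^2$ and $\Delta p=-np$. So on functions of $p$,
\begin{equation}\label{radial}
-\Delta=(2m+p^2)\partial_p^2+np\,\partial_p .
\end{equation}
Now $(\Delta-\la)(\chi_wf)$ is a smooth function plus a distribution supported at $w$, and $p$ is a submersion. Hence, for $p\ne0$, the push-forward solves a linear differential equation whose coefficients and right hand side are smooth on $\R$. Its leading coefficient $2m+p^2$ does not vanish, and the claim follows.
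\end{proof}

We use (i) to define the value at a pole. In the situation of (ii), the contribution of $\chi_wf$ to $(2m)^{-1/2}\int_{D_X}f\,dS$ is defined as $\frac12(g(0+)+g(0-))$. In other words, we push the hypersurface off the pole to either side and average the two limits. Neither definition depends on $\chi_w$.

\subsection{The ends of the hypersurfaces}
Let $m>0$. By \eqref{XZ}, $D_X$ reaches the region $y>\sqrt{2m}$ only if $X\perp\ell$. So each end of $\G_X\bs D_X$ is a flat $(n-2)$-torus times a half line. A term $a(y)e((\mu,x))$ of \eqref{four} contributes to it a multiple of $\int_T^\infty a(y)y^{1-n}dy$. For the constant term we take the finite part with respect to the upper limit. For the $I$-terms we take
\begin{equation}\label{regint}
\int_T^{reg}y^{-k}I_\nu(2\pi|\mu|y)\,dy=\frac12\Big(\int_T^{T+i\infty}+\int_T^{T-i\infty}\Big)y^{-k}I_\nu(2\pi|\mu|y)\,dy .
\end{equation}
These oscillatory integrals converge. Substituting $z=2\pi|\mu|y$ and moving the starting point to $z=1$, we see that they are $O(e^{C|\mu|})$ for some $C$. So the sum over $\mu$ converges by \eqref{decay}. By Cauchy's theorem the resulting period is independent of $T$. For $n=2$ and $\la=0$, this deformation of the path is the idea of Zagier recorded in \cite[\S3.3]{BFI}.

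For $\mu\in\Lambda_\ell'$ put
\[
\beta_\ell(\mu;m,h)=\alpha_\ell\sum_{\substack{X\in N_\ell,\ X\equiv h\ (L)\\ Q(X)=m}}\ \sum_{\substack{j\in\Z\\ j\bar X=\mu}}e(jb_X).
\]
For $\mu\ne0$ this vanishes unless $2m\le|\mu|^2$, and it is bounded by a polynomial in $|\mu|$. The measure $(2m)^{-1/2}dS$ on $D_X$ is $\delta((X,Z))\,dZ$, and for $X\perp\ell$ we have $\sum_{r\in\Z}\delta((X+r\ell,Z))=y\sum_je(jb_X-j(\bar X,x))$. Hence a term $a(y)e((\mu,x))$ supported high in the cusp contributes
\begin{equation}\label{end}
\beta_\ell(\mu;m,h)\int^{reg}a(y)\,y^{1-n}dy
\end{equation}
to $\tr_{m,h}$. Finally, the \emph{complementary trace} is
\[
\tr^c_{m,h}(f)=\frac12\sum_\ell\sum_{\mu\ne0}(\pi|\mu|)^{k-1}\beta_\ell(\mu;m,h)\,a^+_\ell(\mu).
\]
For $m\le0$ we set $\beta_\ell(\mu;m,h)=0$ and $\tr^c_{m,h}=0$.

\section{The main result}

Two more ingredients are needed. The first comes from the constant terms. Put
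\[
\psi_\ell(v,y)=\sqrt{2v}\sum_{0\ne b\ell\in L'}e^{-2\pi vb^2/y^2}\e_{b\ell},\qquad
C_\ell(v)=\alpha_\ell\FP_T\int_0^Ta_\ell(y)\psi_\ell(v,y)\frac{dy}{y^n}.
\]
Thus a term $y^{n-1-z_0}$ of $a_\ell$ contributes to $C_\ell$ the constant Laurent coefficient at $z_0$ of the continuation of
\[
\tfrac12\alpha_\ell\,(2v)^{(1-z)/2}\pi^{-z/2}\,\G(z/2)\sum_{0\ne b\ell\in L'}|b|^{-z}\e_{b\ell}.
\]
A factor $\log y$ corresponds to applying $-\partial_z$.

The second is a non-holomorphic correction. Put $\varrho_m(v)=1$ for $m\ge0$, and $\varrho_m(v)=(4\pi|m|v)^{-k}e^{4\pi mv}$ for $m<0$. For $m\ne0$ we call $F(v)$ \emph{negligible} if $F/\varrho_m$ has finite part $0$ in the variable $4\pi|m|v$. For $m=0$ we call $F$ negligible if $F=O(v^{-N})$ for all $N$. Let $R_{m,h}$ be the unique negligible solution (Lemma~\ref{ode}) of
\begin{equation}\label{Req}
\cL_mR_{m,h}=S_{m,h},\qquad S_{m,h}(v)=\langle\sigma_f,\theta_{m,h}(v,\cdot)\rangle+\sum_\ell\omega_\ell\,\beta_\ell(0;m,h).
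\end{equation}
It depends only on $\sigma_f$ and the $\omega_\ell$, and it vanishes when they do. The generating series of $f$ is the formal Fourier series
\begin{align*}
H(\tau,f)={}&\sqrt{2v}\,\Big(\int_M^{reg}f\,dZ\Big)\e_0+\sum_\ell C_\ell(v)+\sum_{m\ne0,\,h}\tr_{m,h}(f)\,\cW(4\pi mv)q^m\e_h\\
&+\sum_{m>0,\,h}\tr^c_{m,h}(f)\,\cM(4\pi mv)q^m\e_h+\sum_{m,h}R_{m,h}(v)q^m\e_h,
\end{align*}
in which terms of the same index are collected.

\begin{theorem}\label{main}
Let $n\ge2$, $\la\in\C$ and $f\in\cE_\la$. The following are equivalent.
\begin{itemize}
\item[(a)] The series $H(\tau,f)$ converges for every $\tau\in\h$.
\item[(b)] For every $C>0$ we have $\tr^c_{m,h}(f)=O(e^{-Cm})$ as $m\to\infty$.
\end{itemize}
If they hold, the series converges absolutely and locally uniformly to a smooth modular form of weight $k$ for $\rho_L$, and
\begin{equation}\label{Xi}
4(\Delta_k-\kappa)H(\tau,f)=\Xi_f(\tau):=\langle\sigma_f,\Theta(\tau,\cdot)\rangle+\sum_\ell\alpha_\ell\,\omega_\ell\,\Theta_\ell(\tau).
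\end{equation}
They hold in particular if $f=O(e^{\eps y^2})$ at each cusp for every $\eps>0$.
\end{theorem}

The proof occupies Sections~\ref{s:lift}--\ref{s:growth}. The case $n=2$, $\la=0$, $f\in H_0^+(\G)$ is \cite[Theorem 4.1]{BFI}, up to the normalization of the traces and of the heights $y$. Rescaling the heights changes $H$ only by multiples of the $\Theta_\ell$. In general, harmonic forms arise from the eigenvalue $n-2$.

\begin{corollary}
Let $f\in\cE_{n-2}$ have finite principal part, no poles, and all $\omega_\ell=0$. Then $H(\tau,f)$ is a harmonic weak Maass form of weight $k$ which completes $\sum_{m>0,h}\tr_{m,h}(f)q^m\e_h$. Moreover, after adding a constant,
\[
\sum_{m>0,\,h}m^{1-k}\big(\tr^c_{m,h}(f)\,q^{-m}-\tr_{-m,h}(f)\,q^m\big)\e_h
\]
is a weakly holomorphic modular form of weight $2-k$ for $\bar\rho_L$.
\end{corollary}

\begin{proof}
Here $\kappa=0$, $\Xi_f=0$ and $R_{m,h}=0$. Only finitely many terms $\cM$ occur, so $H$ has at most linear exponential growth. For the second claim apply $\xi_k=2iv^k\overline{\partial/\partial\bar\tau}$ to $H(\tau,\bar f)$.
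\end{proof}

\begin{remark}
This is an analogue of Zagier's theorem in every dimension, and there are many such $f$. For $n\ge4$ the number $n-2$ lies below the essential spectrum $[k^2,\infty)$ of $\Delta$. So every finite principal part satisfying finitely many linear conditions can be corrected to an eigenfunction by an element of $L^2(M)$, and then $\omega_\ell=0$.
\end{remark}

\section{The theta kernel and the regularized lift}\label{s:lift}

The next two facts are well known, compare \cite[Lemma 5.1, Proposition 6.1]{BFI} and \cite[Theorem 5.2]{Bo}. We prove them in our normalization.

\begin{lemma}\label{lap}
If $Q(X)=m$, then $(\Delta-\la)\varphi(X,v,Z)=\cL_m\varphi(X,v,Z)$.
\end{lemma}

\begin{proof}
With $p=(X,Z)$ we have $\partial_p^2\varphi=-8\pi v^2\partial_v\varphi$ and $p\,\partial_p\varphi=(2v\partial_v-1)\varphi$. By \eqref{radial},
\[
-\Delta\varphi=-16\pi mv^2\partial_v\varphi+(2v\partial_v-1)(2v\partial_v+n-2)\varphi=-(\cL_m+\la)\varphi.\qedhere
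\]
\end{proof}

In sums over $\gamma$ we take one element of $\operatorname{Mp}_2(\Z)$ for each coprime bottom row $(c,d)$.

\begin{proposition}\label{poin}
The functions $\Theta$ and $\Theta_\ell$ are modular, and
\[
\Theta(\tau,Z)=y\,\Theta_\ell(\tau)+\frac y2\sum_{j\ne0}\sum_\gamma\Big[e^{-\pi j^2y^2/2v}\sum_{X\in N_\ell}e(jb_X-j(\bar X,x))\,q^{Q(X)}\e_X\Big]\Big|\gamma .
\]
In particular, $\Theta-y\Theta_\ell$ and its derivatives are $O(e^{-\eps y^2})$ as $y\to\infty$ for some $\eps>0$, locally uniformly in $\tau$.
\end{proposition}

\begin{proof}
For a column $r=(r_1,r_2)^t\in\R^2$ put
\[
\Theta(\tau,Z;r)=\sum_{X\in L'}\varphi(X+r_2\ell,v,Z)\,q^{Q(X+r_2\ell)}e(-r_1(X,\ell))\,\e_X .
\]
The theta transformation formula \cite[Theorem 4.1]{Bo} says that $\Theta(\cdot,Z;\gamma r)|\gamma=\Theta(\cdot,Z;r)$. This function is smooth and $\Z^2$-periodic in $r$, so its Fourier coefficients satisfy $\Theta_{(c,d)}|\gamma=\Theta_{(c,d)\gamma}$. Only the vectors $X\perp\ell$ contribute to $\Theta_{(0,j)}$. For these, Poisson summation and \eqref{XZ} give
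\begin{equation}\label{poisson}
\sum_{l\in\Z}\varphi(X+(l+r_2)\ell,v,Z)=y\sum_{j\in\Z}e^{-\pi j^2y^2/2v}\,e\big(jb_X-j(\bar X,x)+jr_2\big).
\end{equation}
Thus $\Theta_{(0,j)}$ is $y$ times the bracket in the statement. Now evaluate the Fourier series at $r=0$. The estimate follows from $\Im\gamma\tau=v/|c\tau+d|^2$.
\end{proof}

\begin{proposition}\label{lift}
Let $f\in\cA_\la$ have finite principal part. Then
\[
I(\tau,f)=\FP_T\int_{M_T}f(Z)\,\Theta(\tau,Z)\,dZ
\]
is smooth and modular, and $4(\Delta_k-\kappa)I(\tau,f)=\Xi_f(\tau)$.
\end{proposition}

\begin{proof}
Near the poles the integral means the pairing with the distribution $f$. For a fixed large $T_0$ we have
\[
I(\tau,f)=\int_{M_{T_0}}f\Theta\,dZ+\sum_\ell\Big(\int_{y>T_0}f\,(\Theta-y\Theta_\ell)\,dZ+\alpha_\ell\Theta_\ell\FP_T\int_{T_0}^Ta_\ell(y)y^{1-n}dy\Big).
\]
By Proposition~\ref{poin} each term is smooth and modular. This formula also shows that we may differentiate and take Fourier coefficients under the finite part. By Lemma~\ref{lap} and Green's formula,
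\[
\int_{M_T}f\cdot4(\Delta_k-\kappa)\Theta\,dZ=\langle\sigma_f,\Theta\rangle+\sum_\ell\alpha_\ell\Theta_\ell\,T^{2-n}\big(Ta_\ell'(T)-a_\ell(T)\big)+o(1).
\]
The exponents of $T$ on the right are $s+2-n$ and $1-s$. They are non-zero unless $\la=n-2$, so the finite part is $\Xi_f$.
\end{proof}

\section{A Green function for $\varphi$}

We begin with two estimates for fixed $(m,h)$ and $v\ge v_0>0$. Let $\Omega\subset D$ be compact. The majorant $(X,X)+2(X,Z)^2$ is positive definite, uniformly for $Z\in\Omega$. So only finitely many $D_X$ with $X\in L_{m,h}$ meet $\Omega$. Off $D_X$ we have $(X,Z)^2>\max(0,-2m)$. Hence, for some $\eps>0$,
\begin{equation}\label{far}
\sum_{X\in L_{m,h},\ D_X\cap\Omega=\emptyset}\varphi(X,v,Z)\ll e^{-\eps v}\varrho_m(v)\qquad(Z\in\Omega),
\end{equation}
and the same holds for the derivatives in $Z$.

At a cusp, let $y^2\ge4|m|+1$ and $c_X\ne0$. Then \eqref{XZ} gives $(X,Z)^2\ge c_X^2y^2/16+|c_Xx-\bar X|^2/4$. Such an $X\in L_{m,h}$ is determined by the pair $(c_X,\bar X)$, which lies in a fixed lattice. Therefore
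\begin{equation}\label{cusp}
\sum_{X\in L_{m,h},\ X\not\perp\ell}\varphi(X,v,Z)\ll\sqrt v\,e^{-\pi vy^2/8}.
\end{equation}
For the derivatives the same holds up to a polynomial in $v$ and $y$.

Let $F_1,F_2$ be a basis of $\ker\cL_m$, and put
\[
G_m(v,r)=\frac{F_1(r)F_2(v)-F_2(r)F_1(v)}{4r^2\,(F_1F_2'-F_1'F_2)(r)},\qquad S^*(v)=\int_v^\infty G_m(v,r)S(r)\,dr .
\]

\begin{lemma}\label{ode}
{\rm(i)} Let $S$ be continuous. If $m\ne0$ and $|S|\le B\sqrt v\,\varrho_m$ for $v\ge v_0$, then $S^*\ll Bv^{-1/2}\varrho_m$ there. If $m=0$ and $|S|\le Be^{-\eps v}$, then $S^*\ll Be^{-\eps v/2}$. In both cases $\cL_mS^*=S$.

{\rm(ii)} For $f\in\cA_\la$, equation \eqref{Req} has exactly one negligible solution.
\end{lemma}

\begin{proof}
(i) The Wronskian is a multiple of $r^{-k}e^{4\pi mr}$. For $m\ne0$ we may take $F_1\sim1$ and $F_2\sim v^{-k}e^{4\pi mv}$. This gives $G_m(v,r)\ll r^{-2}\varrho_m(v)/\varrho_m(r)$ for $r\ge v\ge v_0$. For $m=0$ the kernel is bounded by a power of $r$. The bounds follow, and $\cL_mS^*=S$ by variation of constants.

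(ii) For $m\ne0$, the quotient $\cW(4\pi mv)/\varrho_m$ has finite part $1$, and every independent solution of $\cL_mF=0$ is exponentially larger. For $m=0$ the homogeneous solutions are combinations of powers of $v$ and logarithms. This proves uniqueness.

For $m=0$, existence follows from \eqref{far} and (i). Let $m\ne0$ and $t=4\pi|m|v$. For $m>0$, $\varphi$ is a Gaussian probability density in $p=(X,Z)$. For $m<0$ we have
\begin{equation}\label{ell}
\varphi(X,v,Z)=\varrho_m(v)\,\frac{\pi^k}{\sqrt{2|m|}}\,(t/\pi)^{n/2}e^{-t\sinh^2d(Z,Z_X)}.
\end{equation}
So Laplace's method and \eqref{far} give, for continuous $g$ of compact support on $M$,
\begin{equation}\label{conc}
\lim_{v\to\infty}\varrho_m(v)^{-1}\int_Mg\,\theta_{m,h}\,dZ=\tr_{m,h}(g).
\end{equation}
Each of the finitely many $X$ whose cycle passes through a given pole contributes a polynomial in $\sqrt t$ to $S_{m,h}/\varrho_m$. Altogether $S_{m,h}/\varrho_m$ is a polynomial in $\sqrt t$ plus $O(1)$. Now
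\[
\varrho_m^{-1}\cL_m(\varrho_mt^a)=4a\,t^{a+1}+c_at^a,\qquad\varrho_m^{-1}\cL_m(\varrho_m\log t)=4t+O(\log t)
\]
with constants $c_a$. Using the negligible functions $\varrho_mt^a$ with $a>0$ and $\varrho_m\log t$, we can therefore reduce to a right hand side which is $O(\sqrt v\,\varrho_m)$. Then (i) applies.
\end{proof}

\begin{remark}
For $X\neq0$ and $Z\notin D_X$ put $\eta(X,v,Z)=\int_v^\infty G_m(v,r)\varphi(X,r,Z)\,dr$. By Lemma~\ref{lap} and uniqueness, $(\Delta-\la)\eta=\cL_m\eta=\varphi$. So $\eta$ extends the Green function of \cite[\S7]{BFI} to all $n$ and $\la$. If $f\in\cE_\la$ has no pole on the cycles of index $(m,h)$, then its poles contribute $\sum_{X\in L_{m,h}}\langle\sigma_f,\eta(X,v,\cdot)\rangle$ to $R_{m,h}$.
\end{remark}

\section{The Fourier expansion of the lift}

The following lemma separates the regularized period from the exponentially larger complementary term.

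\begin{lemma}\label{key}
For $Y>0$ we have, as $t\to\infty$,
\[
\int_Y^\infty z^{-k}I_\nu(z)\,e^{-z^2/4t}dz=2^{-k}\cM(t)+\int_Y^{reg}z^{-k}I_\nu(z)\,dz+o(1).
\]
\end{lemma}

\begin{proof}
We prove the formula with $\cM_+$ and the path from $Y$ to $Y+i\infty$. The formula with $\cM_-$ and the opposite path is the complex conjugate of the one for $\bar\nu$, and the lemma is their average.

Put $g(z)=z^{-k}K_\nu(e^{-\pi i}z)/\pi i$ for $0\le\arg z\le2\pi$. Then $g(z)\ll|z|^{-k-1/2}e^{\Re z}$ for large $|z|$, and
\[
z^{-k}I_\nu(z)=g(z)-\tfrac{e^{\pi i\nu}}{\pi i}\,z^{-k}K_\nu(z).
\]
By dominated convergence and Jordan's lemma, the contribution of the second summand tends to its integral from $Y$ to $Y+i\infty$. For $g$ we replace $[Y,\infty)$ by the path $Y\to Y+i\to-\infty+i$, followed by the line $\R+i$. On the first path $|e^{-z^2/4t}|\le e^{1/4t}$ and $g$ is integrable. For the same reasons, its contribution tends to $\int_Y^{Y+i\infty}g\,dz$. It remains to show that
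\[
J(t):=\int_{\R+i}g(z)e^{-z^2/4t}dz=2^{-k}\cM_+(t).
\]

A direct computation gives
\begin{equation}\label{bessel}
\cL\,e^{-z^2/4t}=-\big((z\partial_z-k+1)^2-\nu^2-z^2\big)e^{-z^2/4t}.
\end{equation}
The transpose of the operator in parentheses is $(z\partial_z+k)^2-\nu^2-z^2$, which annihilates $g$ and $z^{-k}I_\nu$. Hence $\cL J=0$. We continue $J$ analytically to $\arg t=2\vartheta\in[0,\pi]$ by rotating the line to $e^{i\vartheta}(\R+i)$. With $z=e^{\pi i}\zeta$ we find, for $r>0$,
\[
J(e^{\pi i}r)=\frac{e^{-\pi ik}}{\pi i}\int_{1-i\infty}^{1+i\infty}\zeta^{-k}K_\nu(\zeta)\,e^{\zeta^2/4r}d\zeta .
\]
Move the line to $\Re\zeta=2r$. There $K_\nu(\zeta)=\sqrt{\pi/2\zeta}\,e^{-\zeta}(1+O(1/r))$ and $-\zeta+\zeta^2/4r=-r-(\Im\zeta)^2/4r$. So $J(e^{\pi i}r)\sim e^{-\pi ik}(2r)^{-k}e^{-r}$ as $r\to\infty$. A decaying solution is determined by its asymptotics, and therefore
\[
J(e^{\pi i}r)=2^{-k}e^{-\pi ik}\cW(-r)=2^{-k}\cM_+(e^{\pi i}r).\qedhere
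\]
\end{proof}

For large $T$, let $\chi(y)\in[0,1]$ be smooth, equal to $0$ for $y\le T$ and to $1$ for $y\ge2T$. For $\mu\ne0$ we consider the function
\begin{equation}\label{phi}
\phi_{\ell,\mu}=\chi(y)\,y^kI_\nu(2\pi|\mu|y)\,e((\mu,x))
\end{equation}
on the cusp $\ell$, extended by $0$ to $M$. It belongs to $\cA_\la$.

\begin{proposition}\label{expansion}
If $f\in\cA_\la$ has finite principal part, then $H(\tau,f)$ is the Fourier series of $I(\tau,f)$.
\end{proposition}

\begin{proof}
The vector $X=0$ gives the first term of $H$. Fix $(m,h)$, and put $F(v)=\FP_T\int_{M_T}f\,\theta_{m,h}\,dZ$. Let $F_0$ be $\tr_{m,h}(f)\cW(4\pi mv)+\tr^c_{m,h}(f)\cM(4\pi mv)$ if $m\ne0$, and the $h$-component of $\sum_\ell C_\ell$ if $m=0$. We must show that $F-F_0=R_{m,h}$.

We first check that $\cL_m(F-F_0)=S_{m,h}$. For $m\ne0$ this is Proposition~\ref{lift}. For $m=0$, the part of $\theta_{0,h}$ with $X\perp\ell$ is the $h$-component $\psi_{\ell,h}$ of $\psi_\ell$. By \eqref{cusp},
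\[
F-F_0=\lim_{T\to\infty}\Big(\int_{M_T}f\,\theta_{0,h}\,dZ-\sum_\ell\alpha_\ell\int_0^Ta_\ell\,\psi_{\ell,h}\,\frac{dy}{y^n}\Big).
\]
Apply $\cL_0$, Lemma~\ref{lap} and Green's formula to both integrals. The boundary terms at $y=T$ cancel in the limit by \eqref{cusp}, and there is none at $y=0$. What remains is $\langle\sigma_f,\theta_{0,h}\rangle$.

By Lemma~\ref{ode} it now suffices to show that $F-F_0$ is negligible. Choose $T$ in \eqref{phi} so that $T^2\ge64(|m|+1)$ and $\sigma_f$ is supported inside $M_T$. By \eqref{cusp}, the vectors $X\not\perp\ell$ make a negligible contribution to the integral over $y\ge T$ of any function which is $O(e^{Cy})$. For $m<0$ there are no other vectors. For $m=0$ the others give $\psi_{\ell,h}$, which is independent of $x$ and satisfies
\begin{equation}\label{psi}
\psi_{\ell,h}(v,y)\ll_N\sqrt v\,(y/\sqrt v)^N\qquad(N\ge2).
\end{equation}
For $m>0$, formula \eqref{poisson} gives
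\begin{equation}\label{horo}
\int_{U/\Lambda_\ell}e((\mu,x))\sum_{X\in L_{m,h},\,X\perp\ell}\varphi(X,v,Z)\,dx=\beta_\ell(\mu;m,h)\,y\,e^{-\pi|\mu|^2y^2/4mv}.
\end{equation}
The function $f$ is a finite linear combination of pieces of the following four kinds. For each of them we compare the contributions to $F$ and $F_0$.

(1) \emph{A smooth function of exponential decay.} For $m\ne0$, the limit formula \eqref{conc} remains valid for it. Indeed $\theta_{m,h}\ge0$, and by \eqref{cusp} and \eqref{horo} the integral of $\theta_{m,h}/\varrho_m$ over $U/\Lambda_\ell$ is $O(y)$, uniformly for $v\ge1$ and $y\geq T$. So the tails are uniformly small. For $m=0$, the contribution to $F$ is negligible by \eqref{far} and \eqref{psi}.

(2) \emph{A constant term $\chi a_\ell$.} For $m>0$, formula \eqref{horo} with $\mu=0$ gives exactly \eqref{end}. For $m=0$ the two contributions differ by $\alpha_\ell\int_0^{2T}(1-\chi)a_\ell\,\psi_{\ell,h}\,y^{-n}dy$, which is negligible by \eqref{psi}. For $m<0$ the trace vanishes, since the points $Z_X$ have height at most $\sqrt{2|m|}$.

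(3) \emph{A function $\phi_{\ell,\mu}$.} For $m\le0$ its contribution to $F$ is negligible, and that to $F_0$ is zero. For $m>0$, formula \eqref{horo} gives
\[
\beta_\ell(\mu;m,h)\int_0^\infty\chi(y)\,y^{-k}I_\nu(2\pi|\mu|y)\,e^{-\pi|\mu|^2y^2/4mv}dy .
\]
With $z=2\pi|\mu|y$ and $t=4\pi mv$ the Gaussian becomes $e^{-z^2/4t}$. On $y\le2T$ it tends to $1$, and on $y\ge2T$ we apply Lemma~\ref{key}. By \eqref{end} the result is $\tr^c_{m,h}(\phi_{\ell,\mu})\cM(t)+\tr_{m,h}(\phi_{\ell,\mu})+o(1)$.

(4) \emph{A polar part $\chi_wf$}, whose support meets only the cycles through $w$. By \eqref{far}, only the $X$ with $w\in D_X$ matter. For $m<0$, formula \eqref{ell} and Lemma~\ref{local}(i) give the required finite part. For $m>0$, Lemma~\ref{local}(ii) shows that $\langle\chi_wf,\varphi(X,v,\cdot)\rangle$ equals $\frac12(g(0+)+g(0-))+o(1)$ plus $\sqrt v$ times a polynomial in $v$.

In each case the difference is negligible, by \eqref{asy}.
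\end{proof}

\section{Poincar\'e series and input of arbitrary growth}\label{s:growth}

For $m>0$ with $m\equiv Q(h)\pmod1$ we define
\[
\Psi(t)=\int_1^\infty z^{-k}I_\nu(z)e^{-z^2/4t}dz,\qquad P_{m,h}=2^{k-1}\sum_\gamma\big[\Psi(4\pi mv)q^m\e_h\big]\big|\gamma .
\]
These series are large, but each of their Fourier coefficients is much smaller.

\begin{lemma}\label{Pbound}
As $m\to\infty$ we have $P_{m,h}=O(e^{Cm})$ on any compact subset of $\h$, with $C$ depending on that subset. For fixed $(m',h')$ and $v$, the Fourier coefficient of $P_{m,h}$ of index $(m',h')$ is $O(e^{C\sqrt m})$ for some $C$.
\end{lemma}

\begin{proof}
We have $\Psi(t)\ll e^{-1/8t}\int_\R e^{z-z^2/8t}dz\ll e^{3t-1/8t}$. By \eqref{bessel} and partial integration, $\cL\Psi=(c_1+c_2/t)e^{-1/4t}\ll e^{-1/8t}$. For $v\ge v_0$,
\begin{equation}\label{sum}
\sum_{c\ne0,\ d\in\Z}|c\tau+d|^{-k}e^{-|c\tau+d|^2/32\pi mv}\ll\sqrt{m/v}\,(1+\sqrt{mv})\ll m .
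\end{equation}
Let $P'$ be the part of $P_{m,h}$ with $c\ne0$. In these terms $\Im\gamma\tau\le1/v$. So, uniformly for $v\ge v_0$,
\[
P'\ll m\,e^{12\pi m/v},\qquad(\Delta_k-\kappa)P'\ll m .
\]
The terms with $c=0$ are $O(e^{12\pi mv})$, and they affect only the index $m'=m$. This proves the first claim.

Let $g(v)e(m'u)$ be the Fourier term of $P'$ of index $(m',h')$. Then
\[
g''+\frac kv\,g'+\Big(\frac{\kappa}{v^2}+\frac{2\pi km'}v-4\pi^2m'^2\Big)g=O(m).
\]
The coefficients are bounded on $[v_0,\infty)$ and do not depend on $m$. On the unit interval starting at $v_0+\sqrt m$ we have $g=O(e^{C\sqrt m})$. The same bound holds there for $g'$, by the equation and the inequality $\|g'\|_\infty\ll\delta^{-1}\|g\|_\infty+\delta\|g''\|_\infty$ with small $\delta$. Gronwall's inequality on $[v_0,v_0+\sqrt m]$ now gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: decomposition.} Fix $T$ in \eqref{phi} so that the poles lie inside $M_T$ and $2\pi|\mu|T\ge1$ for all $\mu\ne0$. We abbreviate the pair $(\ell,\mu)$ to $\mu$, and write
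\[
f=f_0+\sum_\mu a^+(\mu)\phi_\mu .
\]
The function $\sigma_{\phi_\mu}$ is supported in $T\le y\le2T$, and it and each of its derivatives are $O(e^{C|\mu|})$. By \eqref{decay}, $f_0$ lies in $\cA_\la$, and its principal part is zero.

Fix an index $(m',h')$. Both traces of $\phi_\mu$ of this index are $O(e^{C|\mu|})$. By \eqref{conc}, or by \eqref{far} if $m'=0$, the function $S_{m',h'}$ attached to $\phi_\mu$ satisfies the hypothesis of Lemma~\ref{ode}(i) with $B=O(e^{C|\mu|})$. So all ingredients of $H$ may be summed over $\mu$. By Proposition~\ref{expansion},
\begin{equation}\label{formal}
H(\tau,f)=I(\tau,f_0)+\sum_\mu a^+(\mu)I(\tau,\phi_\mu)
\end{equation}
holds for each Fourier coefficient, locally uniformly in $v$. Also $\Xi_f=\Xi_{f_0}+\sum a^+(\mu)\Xi_{\phi_\mu}$ locally uniformly. So by Proposition~\ref{lift}, equation \eqref{Xi} holds for each Fourier coefficient.

\emph{Step 2: {\rm(b)} implies convergence and modularity.} By Proposition~\ref{poin},
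\begin{multline*}
I(\tau,\phi_\mu)=2^{k-1}\sum_{m,h}\tr^c_{m,h}(\phi_\mu)\\
\times\sum_\gamma\Big[\int_1^\infty\chi\Big(\frac z{2\pi|\mu|}\Big)z^{-k}I_\nu(z)\,e^{-z^2/16\pi mv}dz\;q^m\e_h\Big]\Big|\gamma .
\end{multline*}
Here $\tr^c_{m,h}(\phi_\mu)$ is polynomially bounded in $|\mu|$, and it vanishes unless $0<2m\le|\mu|^2$. Replacing $\chi$ by $1$ changes the integrand only for $z\le4\pi|\mu|T$, and so it changes the integral by $O(e^{C|\mu|}e^{-1/16\pi mv})$. By \eqref{sum},
\begin{equation}\label{E}
I(\tau,\phi_\mu)=\sum_{m,h}\tr^c_{m,h}(\phi_\mu)P_{m,h}(\tau)+E_\mu(\tau),
\end{equation}
where $E_\mu$ is modular and $O(e^{C|\mu|})$, locally uniformly in $\tau$. Now consider
\[
\tilde H(\tau)=I(\tau,f_0)+\sum_\mu a^+(\mu)E_\mu(\tau)+\sum_{m,h}\tr^c_{m,h}(f)P_{m,h}(\tau).
\]
The first series converges locally uniformly by \eqref{decay}, and the second by (b) and Lemma~\ref{Pbound}. So $\tilde H$ is continuous and modular.

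Take a fixed Fourier coefficient of $\tilde H$, and insert $\tr^c_{m,h}(f)=\sum_\mu a^+(\mu)\tr^c_{m,h}(\phi_\mu)$. Only terms with $\sqrt m\le|\mu|$ occur. So the double series converges absolutely, by \eqref{decay} and the second part of Lemma~\ref{Pbound}. We may thus sum over $(m,h)$ first. Then \eqref{E} and \eqref{formal} show that $H(\tau,f)$ is the Fourier series of $\tilde H$. By Step~1, $\tilde H$ satisfies \eqref{Xi} as a distribution. By elliptic regularity it is smooth, so its Fourier series converges absolutely and locally uniformly.

\emph{Step 3: {\rm(a)} implies {\rm(b)}.} Fix $v_1>1$. Let $m$ be large, and use the variable $t=4\pi mv$. The function $F=\tr_{m,h}(f)\cW+R_{m,h}$ has polynomial growth, and
\[
\big(t^ke^{-t}\cW^2\,(F/\cW)'\big)'=-\tfrac14t^{k-2}e^{-t}\,\cW\,S_{m,h}.
\]
The expression differentiated on the left has a limit at $\infty$. This limit is $0$, because otherwise $F$ would grow exponentially. Hence
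\[
(F/\cW)'(t)=\frac{t^{-k}e^t}{4\cW(t)^2}\int_t^\infty r^{k-2}e^{-r}\,\cW(r)\,S_{m,h}\Big(\frac r{4\pi m}\Big)dr .
\]
The function $\Xi_f$ is $O(\sqrt v)$ for $v\ge1$, and $S_{m,h}q^m$ is one of its Fourier terms. So $S_{m,h}(v)\ll\sqrt v\,e^{2\pi mv}$, uniformly in $m$. It follows that $(F/\cW)'\ll e^{t/2}$ for $1\le v\le v_1$. Therefore the values of $F/\cW$ at $v=1$ and $v=v_1$ differ by $O(e^{2\pi mv_1})$.

By (a), $F+\tr^c_{m,h}(f)\cM$ is $O(e^{2\pi mv_1})$ at both points. Divide by $\cW$, subtract, and use \eqref{asy}. This gives $\tr^c_{m,h}(f)\ll m^ke^{-2\pi mv_1}$. Since $v_1$ is arbitrary, (b) holds.

\emph{Step 4: the growth condition.} Suppose that $f=O(e^{\eps y^2})$. The $K$-terms in \eqref{four} are uniformly bounded, so $a_\ell^+(\mu)y^kI_\nu(2\pi|\mu|y)\ll e^{\eps y^2}$. Taking $y=|\mu|/\eps$, we get $a^+_\ell(\mu)\ll e^{-|\mu|^2/\eps}$. If this holds for every $\eps$, then (b) follows, since only terms with $|\mu|^2\ge2m$ enter $\tr^c_{m,h}(f)$.
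\end{proof}

\section{The case of level $1$}

Let $L'$ be the lattice of integral forms $X=[a,b,c]$ with $Q(X)=d/4$, so that $L$ consists of the forms with $b$ even. Then $D=\h$, $k=1/2$ and $(X,Z)=\pm X_z/\sqrt2$. The coordinates at the cusp are $(x,y)=\sqrt2(\Re z,\Im z)$, and $\alpha_\ell=\sqrt2$. If $\sum H_h\e_h$ is modular, then $\sum H_h(4\tau)$ has weight $1/2$ for $\G_0(4)$ \cite[Example 2.2]{BFI}. We take $s=1$. Then, for $t>0$,
\[
\cW(t)=1,\qquad\cW(-t)=\sqrt\pi\erfc\sqrt t,\qquad\cM(t)=\sqrt\pi\erfi\sqrt t .
\]
A term $a(-r)e(-rz)$ with $r>0$ has $|\mu|=r/\sqrt2$ and $a^+(\mu)=2\pi|\mu|^{1/2}a(-r)$. The set $N_\ell$ is represented by the forms $[0,b,0]$. So the only non-zero complementary traces are
\begin{equation}\label{trc}
\tr^c_{r^2/4,h}(f)=2\sqrt{2\pi}\,\sum_{l\ge1}a(-rl),\qquad h\equiv r\pmod 2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{intro2}]
We regard $f$ as a principal value distribution, and we compute $(2\sqrt2\,\pi)^{-1}\sum_hH_h(4\tau,f)$. Since $a(0)=0$, we have $C_\ell=0$ and $\omega_\ell=0$. By Lemma~\ref{local} and Cauchy's theorem, the regularizations of Section~\ref{s:traces} are those of the introduction. This gives the first two lines of the theorem.

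It remains to find the correction $R$. From $\partial_{\bar z}(1/z)=\pi\delta_0$ we get
\[
\langle\sigma_f,g\rangle=4\pi\sum_{w\in\G\bs\h}|\G_w|^{-1}\Res_w(f\,\partial_zg).
\]
After our rescaling, $\cL_{d/4}$ becomes $\cL_d$, and $\varphi$ becomes $\tilde\varphi=\pi^{-1}\sqrt v\,e^{-4\pi vX_z^2}$. We have $\partial_zX_z=iX(\bar z)/2(\Im z)^2$ and $|X(z)|^2=(\Im z)^2(X_z^2+d)$. If $X(w)=0$, then the factor $X(\bar z)$ shows that $\Res_w(f\,\partial_z\tilde\varphi)=0$. If $X(w)\ne0$, then near $w$
\[
\cL_d\Big(\frac i{8\pi}\,\frac{\sgn X_w-\erf(2\sqrt{\pi v}\,X_z)}{X(z)}\Big)=-4i\,v^{3/2}\,\frac{X_z(X_z^2+d)}{X(z)}\,e^{-4\pi vX_z^2}=\partial_z\tilde\varphi .
\]
Consider the Taylor coefficients at $w$ of the function in parentheses. If $X_w=0$, each is $\sqrt v$ times a polynomial in $v$, and this happens for finitely many $X$ of a given discriminant $d>0$. Otherwise each is bounded by $e^{-4\pi vX_w^2}$ times a polynomial in $v$ and $X$. As in \eqref{far}, their sum over the forms of discriminant $d$ is negligible. By the uniqueness in Lemma~\ref{ode}, the correction is the last line of the theorem.
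\end{proof}

\begin{example}\label{sharp}
Let $j_r=e(-rz)+O(e(z))\in\C[j]$. Since $j_r$ is a Hecke transform of $j_1$, it is $O(e^{Cr})$ on compact sets. Hence $f=\sum_{r\ge1}e^{-r^2}j_r$ is holomorphic on $\h$, and $f=O(e^{\pi^2(\Im z)^2})$ at the cusp. By \eqref{trc} we have $\tr^c_{m,h}(f)\ge e^{-4m}$ for $m=r^2/4$. So $H(\tau,f)$ diverges for some $\tau$, and the growth condition in Theorem~\ref{main} is sharp.
\end{example}

\end{document}
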